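# A short proof of the nonradial stability of self-similar blowup for the three-dimensional Keller–Segel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Li and T. Zhou proved that the explicit self-similar blowup solution of the parabolic–elliptic Keller–Segel equation in $\mathbb R^3$ is stable under all small $H^2$ perturbations. We give a short, self-contained proof that uses no numerical computation. On spherical harmonics of degree at least two, the linearized operator is strictly dissipative in unweighted $L^2$, by one Hardy inequality and one Rellich inequality. In degrees zero and one, a single substitution removes the symmetry modes and leaves a Sturm–Liouville operator whose potential has a sign.

## 1. Introduction

We consider
$$\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla\Delta^{-1}\rho)\quad\text{on }\mathbb R^3,\qquad \nabla\Delta^{-1}\rho=\frac{x}{4\pi|x|^3}*\rho. \tag{KS}$$
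Brenner, Constantin, Kadanoff, Schenkel and Venkataramani [1] found the explicit solutions
$$\frac1{T-t}\,Q\Big(\frac{x-x_0}{\sqrt{T-t}}\Big),\qquad Q(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2}. \tag{1.1}$$
We give a new proof of the following two theorems of Li and Zhou [8, Theorems 1.1 and 1.2].

**Theorem 1 (nonlinear stability).** *There are $\delta,\kappa,C>0$ with the following property. For every real $\varepsilon_0\in H^2(\mathbb R^3)$ with $\|\varepsilon_0\|_{H^2}\le\delta$, there are $\lambda_0>0$ and $x_0\in\mathbb R^3$ with*
$$|\lambda_0-1|+|x_0|\le C\|\varepsilon_0\|_{H^2}$$
*such that, for $T=\lambda_0^2$, equation (KS) has a unique solution $\rho\in C([0,T);H^2)$ with $\rho(0)=Q+\varepsilon_0$. It satisfies*
$$\rho(t,x)=\frac1{T-t}\,(Q+\varepsilon)\Big(t,\frac{x-x_0}{\sqrt{T-t}}\Big),\qquad \|\varepsilon(t)\|_{H^2}\le C\|\varepsilon_0\|_{H^2}\,(T-t)^\kappa .$$
*In particular $(T-t)\rho(t,x_0)\to6$, so $\rho$ blows up at time $T$.*

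The linearization at $Q$ in similarity variables, denoted $-\mathcal L$ in [8], is
$$Af=\Delta f-\tfrac12y\cdot\nabla f-f+2Qf+\nabla\Delta^{-1}Q\cdot\nabla f+\nabla Q\cdot\nabla\Delta^{-1}f .$$
Put $\Lambda Q=2Q+y\cdot\nabla Q$. Differentiating the family (1.1) in $T$ and $x_0$ gives
$$A\Lambda Q=\Lambda Q,\qquad A\partial_jQ=\tfrac12\partial_jQ\quad(j=1,2,3). \tag{1.2}$$
Let $\mathcal U$ be the span of these four functions.

**Theorem 2 (mode stability).** *There is $\kappa>0$ such that, for every integer $k\ge0$, the operator $A$ on $H^k(\mathbb R^3)$ with domain $\{f\in H^k:Af\in H^k\}$ satisfies*
$$\sigma(A)\cap\{\operatorname{Re}\mu>-\kappa\}=\{1,\tfrac12\}.$$
*The corresponding generalized eigenspaces are $\operatorname{span}\{\Lambda Q\}$ and $\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}$.*

### Previous work

Radial stability was conjectured in [1] and proved by Glogić and Schörkhuber [4]. Collot and Zhang [2] extended the radial theory to other profiles. Without symmetry, Li and Zhou first proved stability of finite codimension [7], and then Theorems 1 and 2 [8]. To our knowledge, theirs is the only previous proof of these theorems.

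Its spectral part has four cases, according to the degree $l$ of the spherical harmonic.

- For $l=0$ it quotes [4], which uses the reduced mass, a supersymmetric factorization and the Glaser–Grosse–Martin–Thirring (GGMT) eigenvalue bound.
- For $l=1$ it adapts the wave operator of Li, Wei and Zhang [6].
- For $l=2$ it uses a partial localization, a weighted comparison with a Schrödinger operator, the GGMT bound and two numerically evaluated integrals.
- For $l\ge3$ it uses an $L^2$ estimate with a quantitative interpolation inequality.

That proof also needs asymptotics of eigenfunctions at zero and at infinity, and the semigroup theory of [7]. Recent work of Li, Sun and Zhang [5] on non-explicit profiles of large index keeps the same four cases.

### What is new

The theorems are due to Li and Zhou. Our contribution is the proof, whose spectral part consists of two elementary lemmas.

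1. **Lemma 3 treats all $l\ge2$ at once**, by proving $\operatorname{Re}\langle Af,f\rangle_{L^2}\le-\frac1{100}\|f\|_{L^2}^2$. For $l=2$ this inequality appears to be new: it is remarked in [8, §2.3] that direct $L^2$ coercivity seems hard to prove in that case.
2. **Lemma 4 treats $l=0$ and $l=1$ by one computation.** Up to multiplication by a function, the substitution is that of [4] for $l=0$ and the wave operator of [8] for $l=1$. The new point is a normalization in which the resulting potential has a sign in both cases. The radial theorem is therefore reproved here, without the GGMT bound.

Neither lemma needs asymptotics of eigenfunctions.

The passage to Theorem 1 uses standard methods, which we carry out in full. They are quasi-compactness of the semigroup (compare [3, §V.3] and [7]) and a Lyapunov–Perron argument with parabolic smoothing, as in the radial work [4]. The latter replaces the bootstrap, the energy estimates and the separate Lipschitz estimate in [8, §3]. No stability or spectral result for (KS) is quoted.

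## 2. Setting

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3)$, and $H^\infty=\bigcap_kH^k$. Functions are complex valued until Section 5. Put
$$r=|y|,\qquad s=\frac{r^2}2,\qquad z=\frac1{1+s}.$$
A prime denotes $d/ds$. Then
$$z'=-z^2,\qquad sz=1-z,\qquad Q=2z+4z^2,\qquad Q'=-2z^2-8z^3,\qquad \nabla\Delta^{-1}Q=2zy. \tag{2.1}$$
Also $|\partial^\alpha Q|\lesssim(1+r)^{-2-|\alpha|}$, so $Q\in H^\infty$ and $\mathcal U\subset H^\infty$.

For $u=\nabla\Delta^{-1}g$, Plancherel's theorem and the Sobolev inequalities give
$$\|\nabla u\|_{H^k}\lesssim\|g\|_{H^k},\qquad \|u\|_{L^6}\lesssim\|g\|,\qquad \|u\|_{W^{1,\infty}}\lesssim\|g\|_{H^2}. \tag{2.2}$$
Hence $N(f,g)=\nabla\cdot(f\nabla\Delta^{-1}g)$ satisfies
$$\|N(f,g)\|_{H^1}\lesssim\|f\|_{H^2}\|u\|_{W^{1,\infty}}+\|f\|_{L^\infty}\|\nabla^2u\|\lesssim\|f\|_{H^2}\|g\|_{H^2}. \tag{2.3}$$

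In the similarity variables
$$\rho(t,x)=\frac{Q(y)+\varepsilon(\tau,y)}{T-t},\qquad \tau=\log\frac T{T-t},\qquad y=\frac{x-x_0}{\sqrt{T-t}}, \tag{2.4}$$
equation (KS) becomes
$$\partial_\tau\varepsilon=A\varepsilon+N(\varepsilon,\varepsilon). \tag{2.5}$$
Here $A=A_0+B$, with
$$A_0f=\Delta f-\tfrac12y\cdot\nabla f-f,\qquad Bf=2Qf+2z\,y\cdot\nabla f+\nabla Q\cdot\nabla\Delta^{-1}f .$$

Set $Y_0=1$ and $Y_j=y_j$ for $j=1,2,3$. Let $\Pi_j$ be the orthogonal projection onto the functions of the form $F(s)Y_j$. Then $\Pi_*=1-\sum_{j=0}^3\Pi_j$ projects onto the spherical harmonics of degree at least two. By Schur orthogonality, with $dR$ the Haar probability measure on $SO(3)$,
$$\Pi_0f(y)=\int f(Ry)\,dR,\qquad \Pi_jf(y)=3\int R_{jj}\,f(Ry)\,dR\quad(j=1,2,3).$$
So all five projections preserve $C_c^\infty$ and are bounded on $H^k$. They commute with $A$, because rotations do.

## 3. The unstable modes

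### 3.1. Degree at least two

**Lemma 3.** *If $f\in H^2$, $y\cdot\nabla f\in L^2$ and $\Pi_*f=f$, then $\operatorname{Re}\langle Af,f\rangle\le-\frac1{100}\|f\|^2$.*

*Proof.* The drift $(2z-\frac12)y$ in $A$ has divergence $Q-\frac32$. Integration by parts gives
$$-\operatorname{Re}\langle Af,f\rangle=\|\nabla f\|^2+\int\big(\tfrac14-\tfrac32Q\big)|f|^2-\operatorname{Re}\langle\nabla Q\cdot\nabla\Delta^{-1}f,f\rangle. \tag{3.1}$$
By (2.2) and $\nabla Q\in L^3$, the right side is continuous on $H^1$. It therefore suffices to bound it below for $f=\Pi_*f\in C_c^\infty$.

For such $f$, the Newton potential $w=\Delta^{-1}f$ is smooth and satisfies $\Pi_*w=w$. In particular $f$ and $w$ are $O(r^2)$ at the origin. At infinity, $w=O(r^{-1})$ and $\nabla w=O(r^{-2})$. These bounds justify the integrations by parts below. Since $l(l+1)\ge6$ for $l\ge2$, both $v=f$ and $v=w$ satisfy
$$\int_{|y|=r}|\nabla v|^2\ge\int_{|y|=r}\Big(|\partial_rv|^2+\frac6{r^2}|v|^2\Big). \tag{3.2}$$

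*A Hardy inequality.* Let $b=2rz-2/r$. By (2.1), $b^2=4/r^2-8z^2$ and $\nabla\cdot(by/r)=Q-2/r^2$. Thus
$$0\le\|\partial_rf+bf\|^2=\|\partial_rf\|^2+\int\Big(\frac6{r^2}-8z^2-Q\Big)|f|^2 .$$
By (3.2), it follows that $\|\nabla f\|^2\ge\int(Q+8z^2)|f|^2$. Since $8z^2-\frac12Q=6z^2-z$, we get
$$\|\nabla f\|^2-\tfrac32\int Q|f|^2\ge\int(6z^2-z)|f|^2\ge6\|zf\|^2-\|zf\|\,\|f\|. \tag{3.3}$$

*A Rellich inequality.* Use Young's inequality, then $f=\Delta w$ and $\Delta r^{-2}=2r^{-4}$, and then (3.2):
$$\frac1{20}\|f\|^2+5\Big\|\frac w{r^2}\Big\|^2\ \ge\ -\operatorname{Re}\Big\langle f,\frac w{r^2}\Big\rangle\ =\ \Big\|\frac{\nabla w}r\Big\|^2-\Big\|\frac w{r^2}\Big\|^2\ \ge\ \Big\|\frac{\partial_rw}r\Big\|^2+5\Big\|\frac w{r^2}\Big\|^2 .$$
Hence $\|\partial_rw/r\|\le\|f\|/\sqrt{20}$. By (2.1) and the arithmetic–geometric mean inequality,
$$r|\partial_rQ|=z\,(4-4z)(1+4z)\le\tfrac{25}4z .$$
Since $\frac{625}{320}<\frac{49}{25}$, we conclude that
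$$|\langle\nabla Q\cdot\nabla w,f\rangle|\le\frac{25}{4\sqrt{20}}\|zf\|\,\|f\|\le\frac75\|zf\|\,\|f\|. \tag{3.4}$$

By (3.3) and (3.4), the right side of (3.1) is at least
$$6\|zf\|^2-\frac{12}5\|zf\|\,\|f\|+\frac14\|f\|^2=6\Big(\|zf\|-\frac15\|f\|\Big)^2+\frac1{100}\|f\|^2.\qquad\square$$

### 3.2. Degrees zero and one

Fix $j\in\{0,1,2,3\}$. Write $Y=Y_j$, and let $l\in\{0,1\}$ be its degree. With $E=2s\,\partial_s+2l+3$, we have
$$\Delta(FY)=(EF')\,Y,\qquad y\cdot\nabla(FY)=(2sF'+lF)\,Y. \tag{3.5}$$
Call a function of $s$ *tame* if it is smooth on $[0,\infty)$ and it and all its derivatives grow at most polynomially. The operator $E$ is injective on tame functions, since its kernel is spanned by $s^{-l-3/2}$.

Let $f\in\Pi_jH^\infty$. By (2.2), the gradient field $\nabla\Delta^{-1}f$ is bounded together with all its derivatives. Let $w$ be its potential with $w(0)=0$. The map $f\mapsto w$ commutes with rotations, so $w=W(s)Y$.

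The function $W$ is tame. Indeed, the restriction of $w$ to a line through the origin is even if $l=0$ and odd if $l=1$. For an odd function $\phi$, the formula $\phi(r)/r=\int_0^1(\partial_r\phi)(tr)\,dt$ shows that division by $r$ preserves smoothness and polynomial bounds on derivatives. Apply this repeatedly, using $\partial_s=r^{-1}\partial_r$.

We may therefore define a linear map $K$ from $\Pi_jH^\infty$ to tame functions by
$$M=W',\qquad g=z^{-2}M,\qquad Kf=g'.$$
By (3.5), $f=FY$ with $F=EM$, and this equation determines the tame function $M$.

**Lemma 4.** *Let*
$$\mathcal A_lh=2sh''+(2l+3-s+4z)\,h'-\big(\tfrac l2+2lz+4z^2\big)h .$$

*(i) If $f$ and $Af$ belong to $\Pi_jH^\infty$, then $KAf=\mathcal A_lKf$.*

*(ii) $\ker K\subset\mathcal U$.*

*(iii) If $h\ne0$ is tame and $\mathcal A_lh=\mu h$, then $\operatorname{Re}\mu<0$.*

*Proof.* (i) By (3.5) and $\nabla Q=Q'y$,
$$Af=\big[EF'+(2z-\tfrac12)(2sF'+lF)+(2Q-1)F+Q'(2sM+lW)\big]Y .$$
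Define the tame function
$$\widetilde M=F'+(2z-\tfrac12)F+\big(Q-2lz+\tfrac{l+1}2\big)M-2lz^2W .$$
The product rule $E(\phi\psi)=\phi E\psi+2s\phi'\psi$ gives
$$\begin{aligned}E\widetilde M={}&EF'+(2z-\tfrac12)(2sF'+lF)+2sQ'M-2l\,E(z^2)\,W\\&+\big[(l+3)(2z-\tfrac12)-4sz^2+Q-2lz+\tfrac{l+1}2\big]F .\end{aligned}$$
By (2.1), the last bracket equals $2Q-1$. Moreover
$$E(z^2)=(2l-1)z^2+4z^3,\qquad\text{so}\qquad -2l\,E(z^2)=lQ'-4l(l-1)z^2=lQ' .$$
This is where $l\in\{0,1\}$ is used. Thus $Af=(E\widetilde M)Y$, and so $KAf=(z^{-2}\widetilde M)'$.

Substituting $F=EM$ in the definition of $\widetilde M$ gives
$$\widetilde M=2sM''+(2l+9-s-4z)M'+\big((2l+8)z+4z^2-1-\tfrac l2\big)M-2lz^2W .$$
Now insert $M=z^2g$, $M'=z^2(g'-2zg)$ and $M''=z^2(g''-4zg'+6z^2g)$. Using $sz=1-z$, we find
$$z^{-2}\widetilde M=2sg''+(2l+1-s+4z)g'+\big(1-\tfrac l2\big)g-2l\,(zg+W).$$
Since $W'=z^2g$, we have $(zg+W)'=zg'$. One differentiation therefore gives $(z^{-2}\widetilde M)'=\mathcal A_l\,g'$.

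(ii) If $Kf=0$, then $M$ is a multiple of $z^2$, so $f$ is a multiple of $E(z^2)Y$. This function equals $\frac14\Lambda Q$ if $l=0$ and $-\frac12\partial_jQ$ if $l=1$.

(iii) The weight $\omega=s^{l+5/2}z^2e^{-s/2}$ satisfies $(2s\omega)'=(2l+3-s+4z)\,\omega$. Multiply the eigenvalue equation by $\bar h\omega$ and integrate by parts. There are no boundary terms, because $h$ is tame. We obtain
$$\mu\int_0^\infty|h|^2\omega\,ds=-\int_0^\infty\Big(2s|h'|^2+\big(\tfrac l2+2lz+4z^2\big)|h|^2\Big)\omega\,ds<0.\qquad\square$$

### 3.3. All degrees together

The following formulation excludes additional eigenfunctions and Jordan blocks at the same time.

**Proposition 5.** *Let $V\subset H^\infty$ be a finite-dimensional space with $AV\subset V$. If all eigenvalues of $A|_V$ have nonnegative real part, then $V\subset\mathcal U$.*

*Proof.* The five projections commute with $A$. So each of $\Pi_*V$ and $\Pi_jV$ is $A$-invariant, and the eigenvalues of $A$ on it are among those of $A|_V$.

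If $\Pi_*V\ne\{0\}$, it contains an eigenfunction $f$ whose eigenvalue has nonnegative real part. The eigenvalue equation gives $y\cdot\nabla f\in L^2$, since its other terms lie in $L^2$. This contradicts Lemma 3. Hence $\Pi_*V=\{0\}$.

By Lemma 4(i), the finite-dimensional space $K\Pi_jV$ is $\mathcal A_l$-invariant, and the eigenvalues of $\mathcal A_l$ on it are among those of $A|_V$. By (iii) this space is $\{0\}$. By (ii), $\Pi_jV\subset\mathcal U$. $\square$

## 4. The linear flow

**Proposition 6.** *For each integer $k\ge0$, the operator $A$ with domain $\{f\in H^k:Af\in H^k\}$ generates a strongly continuous semigroup $S(\tau)$ on $H^k$, and these semigroups agree on common domains. There are $\kappa\in(0,\frac14)$ and a bounded projection $P$ of $L^2$ onto $\mathcal U$, which commutes with $S(\tau)$ and preserves real functions, such that for all $k\ge0$ and $\tau>0$*
$$\begin{aligned}\|S(\tau)(1-P)\|_{H^k\to H^k}&\lesssim_k e^{-\kappa\tau},\\ \|S(\tau)(1-P)\|_{H^k\to H^{k+1}}&\lesssim_k(1+\tau^{-1/2})\,e^{-\kappa\tau}.\end{aligned} \tag{4.1}$$

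*Proof.* **Step 1: the semigroup.** The equation $\partial_\tau u=A_0u$ is the heat equation in similarity variables. Its solution operator is
$$S_0(\tau)f(y)=e^{-\tau}\big(e^{(1-e^{-\tau})\Delta}f\big)(e^{-\tau/2}y).$$
It is strongly continuous on every $H^k$, and
$$\|S_0(\tau)\|_{L^2\to L^2}\le e^{-\tau/4},\qquad \|S_0(\tau)\|_{H^{k-1}\to H^k}\lesssim_k\tau^{-1/2}\quad(0<\tau\le1).$$

The functions $Q$ and $zy$ are bounded with all their derivatives, and the derivatives of $Q$ lie in $L^3$. By (2.2), $B:H^k\to H^{k-1}$ is therefore bounded for every $k\ge0$.

By Duhamel's formula for the heat equation, a function $u\in C([0,\infty);H^k)$ solves $\partial_\tau u=Au$, $u(0)=f$ in distributions if and only if
$$u(\tau)=S_0(\tau)f+\int_0^\tau S_0(\tau-\sigma)Bu(\sigma)\,d\sigma. \tag{4.2}$$
On a short time interval, independent of $f$, the right side is a contraction in the norm
$$\sup_\tau\|u(\tau)\|_{H^k},$$
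and also in this norm plus $\sup_\tau\tau^{1/2}\|u(\tau)\|_{H^{k+1}}$. So (4.2) has a unique global solution $u(\tau)=S(\tau)f$. The operators $S(\tau)$ form a strongly continuous semigroup on $H^k$, and
$$\|S(\tau)\|_{H^k\to H^{k+1}}\lesssim_k\tau^{-1/2}\qquad(0<\tau\le1). \tag{4.3}$$
By iteration, $S(\tau):L^2\to H^k$ is bounded for all $\tau>0$ and all $k$.

The generator acts as $A$ on its domain. Conversely, if $f,Af\in H^k$, then $f+\int_0^\tau S(\sigma)Af\,d\sigma$ solves $\partial_\tau u=Au$ and hence equals $S(\tau)f$. So the generator has the stated domain.

**Step 2: compactness.** The coefficients of $B$ decay, and by (2.2) the operator $(1+r)B$ is bounded from $H^1$ to $L^2$. As $B$ is also bounded from $H^2$ to $H^1$, Rellich's compactness theorem shows that $B:H^2\to L^2$ is compact.

Let $f_n\rightharpoonup0$ in $L^2$. Then $\|BS(\sigma)f_n\|\to0$ for each $\sigma\in(0,1]$, and $\|BS(\sigma)f_n\|\lesssim\sigma^{-1/2}$ by (4.3). Dominated convergence in (4.2) gives $\|(S(1)-S_0(1))f_n\|\to0$.

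Thus $S(1)$ is the sum of a compact operator on $L^2$ and an operator of norm at most $e^{-1/4}$. By the analytic Fredholm theorem [9, Theorem VI.14], its spectrum in $\{|\zeta|>e^{-1/4}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

**Step 3: the splitting.** Let $P$ be the Riesz projection of $S(1)$ for its spectrum in $\{|\zeta|\ge1\}$. It has finite rank and commutes with every $S(\tau)$. It preserves real functions, because $S(1)$ does and this spectral set is invariant under conjugation.

Its range $V$ satisfies $V=S(1)V\subset H^\infty$. Since $V$ is finite-dimensional and invariant under the semigroup, $AV\subset V$ and $S(\tau)|_V=e^{\tau A|_V}$. Every eigenvalue $\mu$ of $A|_V$ thus satisfies $|e^\mu|\ge1$. Proposition 5 gives $V\subset\mathcal U$, and (1.2) gives $\mathcal U\subset V$.

On $\ker P$ the spectral radius of $S(1)$ is less than $1$. Hence
$$\|S(\tau)(1-P)\|_{L^2\to L^2}\lesssim e^{-\kappa\tau}$$
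for some $\kappa\in(0,\frac14)$. For $\tau\ge1$, the bounds (4.1) follow by writing $S(\tau)=S(1)S(\tau-1)$ and using the smoothing of $S(1)$. For $\tau\le1$, they follow from Step 1, since $P:L^2\to H^k$ is bounded. $\square$

**Proof of Theorem 2.** The decomposition $H^k=\mathcal U\oplus(1-P)H^k$ is invariant under $S(\tau)$. On $\mathcal U$, the operator $A$ is given by (1.2). On the second summand, (4.1) shows that the resolvent $\int_0^\infty e^{-\mu\tau}S(\tau)\,d\tau$ exists for $\operatorname{Re}\mu>-\kappa$. $\square$

## 5. Proof of Theorem 1

All functions are now real, including those in $\mathcal U$.

**Step 1: decaying solutions.** Let $X$ be the Banach space of continuous maps $\varepsilon:[0,\infty)\to H^2$ with
$$\|\varepsilon\|_X=\sup_{\tau\ge0}e^{\kappa\tau}\|\varepsilon(\tau)\|_{H^2}<\infty .$$
On $\mathcal U$, the group $S(\tau)=e^{\tau A}$ is defined for all real $\tau$, and by (1.2) it is bounded for $\tau\le0$. Set
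$$\mathcal N(\varepsilon,\eta)(\tau)=\int_0^\tau S(\tau-\sigma)(1-P)N(\varepsilon,\eta)(\sigma)\,d\sigma-\int_\tau^\infty S(\tau-\sigma)PN(\varepsilon,\eta)(\sigma)\,d\sigma .$$
By (2.3) and (4.1), its $H^2$ norm is at most a constant times $\|\varepsilon\|_X\|\eta\|_X$ times
$$\int_0^\tau\big(1+(\tau-\sigma)^{-1/2}\big)e^{-\kappa(\tau-\sigma)}e^{-2\kappa\sigma}\,d\sigma+\int_\tau^\infty e^{-2\kappa\sigma}\,d\sigma\lesssim e^{-\kappa\tau}.$$
So $\mathcal N:X\times X\to X$ is a bounded bilinear map.

By the contraction principle, for every small $v\in H^2$ the equation
$$\varepsilon=S(\cdot)(1-P)v+\mathcal N(\varepsilon,\varepsilon)$$
has a unique small solution $\varepsilon_v\in X$. It depends continuously on $v$, and $\|\varepsilon_v\|_X\lesssim\|v\|_{H^2}$. Rearranging the integrals gives
$$\varepsilon_v(\tau)=S(\tau)\varepsilon_v(0)+\int_0^\tau S(\tau-\sigma)N(\varepsilon_v,\varepsilon_v)(\sigma)\,d\sigma,$$
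so $\varepsilon_v$ solves (2.5). Its initial value is
$$\varepsilon_v(0)=(1-P)v+\Phi(v),\qquad \Phi(v):=\mathcal N(\varepsilon_v,\varepsilon_v)(0)\in\mathcal U. \tag{5.1}$$
The map $\Phi$ is continuous, and $\|\Phi(v)\|_{H^2}\lesssim\|v\|_{H^2}^2$.

**Step 2: the blowup time and point.** Let $a=(\lambda_0-1,x_0)\in\mathbb R^4$ be small, and put $T=\lambda_0^2$. In the variables (2.4), the condition $\rho(0)=Q+\varepsilon_0$ reads $\varepsilon(0)=v_a$, where
$$v_a(y)=\lambda_0^2\,(Q+\varepsilon_0)(\lambda_0y+x_0)-Q(y).$$
The map $a\mapsto v_a$ is continuous into $H^2$. Define the isomorphism $\Xi:\mathbb R^4\to\mathcal U$ by
$$\Xi a=(\lambda_0-1)\Lambda Q+x_0\cdot\nabla Q .$$
Apply Taylor's formula in $a$ to the term containing $Q$, using $|\partial^\alpha Q|\lesssim(1+r)^{-2-|\alpha|}$. This gives
$$v_a=\Xi a+e_a,\qquad \|e_a\|_{H^2}\lesssim|a|^2+\|\varepsilon_0\|_{H^2}.$$

By (5.1), $\varepsilon_{v_a}(0)=v_a$ if and only if $Pv_a=\Phi(v_a)$, that is,
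$$a=\Xi^{-1}\big(\Phi(v_a)-Pe_a\big).$$
For small $a$ and $\varepsilon_0$, the right side is continuous in $a$ and has norm at most $C_1(\|\varepsilon_0\|_{H^2}+|a|^2)$, with an absolute constant $C_1$. If $\delta$ is small enough, it therefore maps the closed ball $\{|a|\le2C_1\|\varepsilon_0\|_{H^2}\}$ into itself. Brouwer's theorem gives a fixed point $a$ in this ball.

**Step 3: conclusion.** For this $a$, formula (2.4) with $\varepsilon=\varepsilon_{v_a}$ defines a solution $\rho\in C([0,T);H^2)$ of (KS) with $\rho(0)=Q+\varepsilon_0$. We have $|\lambda_0-1|+|x_0|\lesssim\|\varepsilon_0\|_{H^2}$ and
$$\|\varepsilon_{v_a}(\tau)\|_{H^2}\lesssim e^{-\kappa\tau}\|v_a\|_{H^2}\lesssim\|\varepsilon_0\|_{H^2}\,(T-t)^\kappa .$$
Since $H^2\subset C_b$, it follows that $(T-t)\rho(t,x_0)\to Q(0)=6$.

For uniqueness, let $d$ be the difference of two solutions in $C([0,t_1];H^2)$ with the same initial value. By (2.3) and the smoothing of the heat semigroup,
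$$\|d(t)\|_{H^2}\lesssim\int_0^t(t-\sigma)^{-1/2}\|d(\sigma)\|_{H^2}\,d\sigma .$$
So $d$ vanishes on a short time interval, and by iteration on all of $[0,t_1]$. $\square$
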